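\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\bz}{\mathbf{0}}
\DeclareMathOperator{\tr}{Trace}
\DeclareMathOperator{\diag}{Diag}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Stress Matrices of Universally Rigid Frameworks\\ under Perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alfakih, Taheri and Ye showed that a $(d+1)$-lateration framework of $n$
vertices in general position in $\Rm^d$ has a positive semidefinite stress
matrix of rank $n-d-1$. We prove the same for every framework that stays
universally rigid under small perturbations. We also prove that every
universally rigid bar or tensegrity framework is a limit of super stable ones,
which settles a conjecture of Chen, Connelly, Gortler, Nixon and Theran. For
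lateration graphs we compute the stress matrix in time linear in $n$, and we
show that it is coNP-hard to recognize the graphs for which such a matrix exists
at every general position. Parallel results are given for sensor networks.
\end{abstract}

\section{Introduction}

Let $G$ be a simple graph with vertices $1,\ldots,n$ and edge set $E$. A
\emph{bar framework} $(G,P)$ in $\Rm^d$ consists of $G$ and a \emph{position
matrix} $P=[p_1,\ldots,p_n]$ whose columns affinely span $\Rm^d$; thus
$1\le d\le n-1$. A configuration $Q=[q_1,\ldots,q_n]$, in any dimension, is
\emph{equivalent} to $P$ if $\|q_i-q_j\|=\|p_i-p_j\|$ for all $(i,j)\in E$. It
is \emph{congruent} to $P$ if this holds for all pairs $i,j$. The framework is
\emph{universally rigid} if every equivalent configuration is congruent to $P$.

Write $e$ for the all-ones vector, and let
\[ A=[a_1,\ldots,a_n]=\begin{bmatrix}P\\ e^T\end{bmatrix}. \]
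A \emph{stress matrix} of $(G,P)$ is a symmetric $n\times n$ matrix $S$ with
$AS=\bz$ and $S_{ij}=0$ for all non-adjacent $i\ne j$. Its rank is at most
$n-d-1$. The framework is \emph{generic} if the entries of $P$ are algebraically
independent over the rationals, and it is in \emph{general position} if any
$d+1$ of its points are affinely independent. In the next theorem, sufficiency
is due to Connelly \cite{C82} and necessity to Gortler and Thurston \cite{GT}.

\begin{thm}\label{generic}
A generic bar framework of $n\ge d+2$ vertices in $\Rm^d$ is universally rigid
if and only if it has a positive semidefinite (PSD) stress matrix of rank
$n-d-1$.
\end{thm}

Oba and Tanigawa \cite{OT} extended this to tensegrities. Alfakih and Ye
\cite{AY} showed that general position is enough for one direction.

\begin{thm}\label{AYthm}
A bar framework of $n\ge d+2$ vertices in general position in $\Rm^d$ is
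universally rigid if it has a PSD stress matrix of rank $n-d-1$.
\end{thm}

Alfakih, Taheri and Ye \cite{ATY} asked about the converse and proved it for
\emph{$(d+1)$-lateration graphs}. In such a graph, after relabeling, the
vertices $1,\ldots,d+1$ are pairwise adjacent and each $k\ge d+2$ has a set
$N(k)$ of $d+1$ neighbors smaller than $k$.

\begin{thm}[\cite{ATY}]\label{ATYthm}
If $G$ is a $(d+1)$-lateration graph and $P$ is in general position in $\Rm^d$,
then $(G,P)$ has a PSD stress matrix of rank $n-d-1$. Given the ordering, one can
be found in $\mathcal{O}(n^3+nd^3)$ arithmetic operations.
\end{thm}

Other classes of graphs were treated by Alfakih \cite{A12} and, for spherical
frameworks, by Tanigawa \cite{T}. The unrestricted converse is false: Connelly
and Gortler \cite{CG15} gave a counterexample in general position. They later
showed that the stress matrix exists under universal second-order rigidity
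\cite{CG17}. Chen, Connelly, Gortler, Nixon and Theran \cite[Conjecture
2.2]{Ladders} conjectured that the converse survives in the limit, namely, that
every universally rigid tensegrity of cables and struts is a limit of super
stable ones. (These terms are recalled in Section \ref{prelim}.)

In this paper we prove two converses that assume nothing about the graph and
need neither generic nor general position. First, if all frameworks near $(G,P)$
are universally rigid, then $(G,P)$ itself has a PSD stress matrix of rank
$n-d-1$. The existence statement of Theorem \ref{ATYthm}, the necessity part of
Theorem \ref{generic} and its extension to tensegrities are all special cases.
Second, we prove the conjecture of \cite{Ladders}, with bars allowed as well.
In short, the universally rigid frameworks and the super stable frameworks of a
graph have the same interior and the same closure.

It follows that the conclusion of Theorem \ref{ATYthm} holds for a graph exactly
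when all its frameworks in general position are universally rigid. We show that
this property is coNP-hard to decide for each fixed $d\ge1$. So is universal
rigidity of all generic frameworks, whose characterization is listed as open in
\cite{DJS}. For lateration graphs we lower the operation count to
$\mathcal{O}(nd^3)$. Finally, we treat sensor networks and give examples showing
that the hypotheses are sharp.

\section{Stress Matrices and Semidefinite Programming}\label{prelim}

We write $X\cdot Y=\tr(X^TY)$ and use the Frobenius norm for matrices. The $i$th
unit vector is $e_i$. For an $n\times n$ matrix $Y$ and a vector $w\in\Rm^E$,
define $\ell(Y)\in\Rm^E$ and $S(w)$ by
\[ \ell(Y)_{ij}=(e_i-e_j)^TY(e_i-e_j),\qquad
   S(w)=\sum_{(i,j)\in E}w_{ij}(e_i-e_j)(e_i-e_j)^T. \]
Then $w^T\ell(Y)=S(w)\cdot Y$ and $\ell(P^TU)_{ij}=(p_i-p_j)^T(u_i-u_j)$. In
particular, $\ell(P^TP)$ lists the squared edge lengths. The stress matrices are
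the matrices $S(w)$ with $PS(w)=\bz$. Since $w^T\ell(P^TU)=(PS(w))\cdot U$, the
corresponding vectors $w$ form the subspace
\begin{equation}\label{stressspace}
 \mathcal{W}(P)=\{\ell(P^TU):U\in\Rm^{d\times n}\}^\perp .
\end{equation}

The framework is \emph{infinitesimally rigid} if $\ell(P^TU)=\bz$ implies
$(p_i-p_j)^T(u_i-u_j)=0$ for all pairs $i,j$. Equivalently, the map
$U\mapsto\ell(P^TU)$ has its largest possible rank, $dn-\binom{d+1}{2}$
\cite{AR}.

Let $L$ be an $n\times(n-d-1)$ matrix whose columns are an orthonormal basis of
the null space of $A$. Every stress matrix satisfies $S=L(L^TSL)L^T$, so it is
PSD of rank $n-d-1$ exactly when $L^TSL\succ\bz$. The number $\|QL\|$ is the
distance from a configuration $Q$ to the affine images of $P$. As $e^TL=\bz$, it
is the same for congruent configurations.

In a \emph{tensegrity framework}, each edge is declared to be a bar, a cable or a
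strut. Let
\[ \Sigma=\{s\in\Rm^E:\ s_{ij}=0\mbox{ on bars},\ s_{ij}\ge0\mbox{ on cables},\
 s_{ij}\le0\mbox{ on struts}\}. \]
We say that $P$ \emph{dominates} $Q$ if $\ell(P^TP)-\ell(Q^TQ)\in\Sigma$, and
that $(G,P)$ is universally rigid if every $Q$ dominated by $P$, in any
dimension, is congruent to $P$. (This makes sense even if $P$ fails to span.)
Infinitesimal rigidity always refers to the underlying bar framework. A stress
matrix $S(w)$ is \emph{strict} if $w_{ij}>0$ on all cables and $w_{ij}<0$ on all
struts. For a bar framework, $\Sigma=\{\bz\}$ and every stress matrix is strict.

A framework is \emph{super stable} if it has a strict PSD stress matrix of rank
$n-d-1$ and
\begin{equation}\label{conic}
 \ell(P^TCP)\neq\bz\quad\mbox{for every symmetric $d\times d$ matrix } C\ne\bz.
\end{equation}
Condition (\ref{conic}) says that the edge directions do not lie on a conic at
infinity. Infinitesimal rigidity implies it: if $\ell(P^TCP)=\bz$, then taking
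$U=CP$ gives $(p_i-p_j)^TC(p_i-p_j)=0$ for all pairs, so $C=\bz$. Some authors
allow unstressed cables and struts in the definition of super stability; ours is
the more demanding version.

\begin{prop}[Connelly \cite{C82}]\label{suff}
A super stable framework is universally rigid.
\end{prop}
\begin{proof}
Let $S=S(w)$ be the stress matrix, and let $s=\ell(P^TP)-\ell(Q^TQ)\in\Sigma$.
Then $0=w^T\ell(P^TP)=\tr(QSQ^T)+w^Ts$, and both terms are nonnegative. Hence
$s=\bz$ and $QS=\bz$. The rank of $S$ forces $Q=BP+ce^T$ for some $B$ and $c$,
and (\ref{conic}) gives $B^TB=I$.
\end{proof}

The next theorem of the alternative is, for bar frameworks, essentially the one
used by Connelly and Gortler \cite{CG17}.

\begin{prop}\label{alt}
Suppose that $(G,P)$ has no strict PSD stress matrix of rank $n-d-1$. Then there
are $U\in\Rm^{d\times n}$, $s\in\Sigma$ and a matrix $W$ with $n$ columns such
that $(WL,s)\ne(\bz,\bz)$ and
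\begin{equation}\label{alteq}
 \ell(W^TW)+s=\ell(P^TU).
\end{equation}
\end{prop}
\begin{proof}
Put $\sigma_{ij}=1$ on cables and $\sigma_{ij}=-1$ on struts. Consider the pairs
$(L^TS(w)L,(\sigma_{ij}w_{ij}))$ with $w\in\mathcal{W}(P)$, where $(i,j)$ runs
over the cables and struts. They form a subspace that misses the interior of the
product of the PSD cone and the nonnegative orthant. This product is self-dual,
so by separation it contains a nonzero pair $(V^TV,y)$ orthogonal to the
subspace. Let $W=VL^T$, so that $WL=V$, and let $s_{ij}=\sigma_{ij}y_{ij}$, with
$s_{ij}=0$ on bars. Then $\ell(W^TW)+s$ is orthogonal to $\mathcal{W}(P)$, and
(\ref{alteq}) follows from (\ref{stressspace}).
\end{proof}

A point of a convex set is \emph{exposed} if it is the only minimizer of some
linear function over the set. We will use Straszewicz's theorem.

\begin{prop}[{\cite[Theorem 18.6]{Rock}}]\label{stras}
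Every extreme point of a closed convex subset of a finite-dimensional space is a
limit of exposed points of that subset.
\end{prop}

\section{Main Result}

Our main result is stated below and proved after the lemmas of the next two
subsections.

\begin{thm}\label{main}
Let $(G,P)$ be a bar or tensegrity framework of $n$ vertices in $\Rm^d$,
$d\le n-1$.
\begin{itemize}
\item[(a)] The following statements are equivalent.
 \begin{itemize}
 \item[(i)] $(G,P')$ is universally rigid for all $P'$ in a neighborhood of $P$
   in $\Rm^{d\times n}$.
 \item[(ii)] For every $U\in\Rm^{d\times n}$ there is a $t>0$ such that
   $(G,P+tU)$ is universally rigid.
 \item[(iii)] $(G,P)$ is infinitesimally rigid and has a strict PSD stress matrix
   of rank $n-d-1$.
 \end{itemize}
\item[(b)] If $(G,P)$ is universally rigid, then there are super stable
 frameworks $(G,P_k)$ in $\Rm^d$ with $P_k\to P$.
\end{itemize}
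\end{thm}

The implication from (iii) to (i) is known; see Connelly, Gortler and Theran
\cite{CGT}. The new statements are its converse and part (b).

\subsection{Perturbations That Destroy Universal Rigidity}

A classical averaging argument turns an infinitesimal flex $U$ into the
equivalent pair $P+U$, $P-U$; see, e.g., \cite{CW}. We apply it to a solution of
(\ref{alteq}), which is not a flex, and pay for the difference with extra
coordinates.

\begin{lem}\label{ray}
Let $U,s,W$ be as in Proposition \ref{alt}. For every $t>0$, the configuration
$P+tU$ dominates
\[ Q_t=\begin{bmatrix}P-tU\\ 2\sqrt{t}\,W\end{bmatrix} \]
and is not congruent to it. Moreover, $\|Q_tL\|\ge2\sqrt t\,\|WL\|$.
\end{lem}
\begin{proof}
Expanding the squares and using (\ref{alteq}),
\[ \ell\big((P+tU)^T(P+tU)\big)-\ell(Q_t^TQ_t)
   =4t\,\ell(P^TU)-4t\,\ell(W^TW)=4ts\in\Sigma. \]
Since $PL=\bz$, we also have
\[ \|Q_tL\|^2=t^2\|UL\|^2+4t\|WL\|^2=\|(P+tU)L\|^2+4t\|WL\|^2. \]
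Congruence would force both $s=\bz$ and $WL=\bz$, which is excluded.
\end{proof}

\subsection{Perturbations That Create a Stress Matrix}

Throughout this subsection $(G,P)$ is universally rigid. We translate it so that
$Pe=\bz$; then $P$ has rank $d$. Like Gortler and Thurston \cite{GT}, we look for
exposed faces of the cone of attainable squared lengths. To avoid their
genericity assumption, we work in a slice of that cone which is transversal to
the affine images of $P$. Define
\[ \mathcal{C}=\{(Y,s):\ Y\succeq\bz,\ Ye=\bz,\ s\in\Sigma\},\qquad
   \mu(Y,s)=\ell(Y)+s,\qquad K=\mu(\mathcal{C}), \]
and let $y_0=(P^TP,\bz)$ and $b_0=\mu(y_0)$. Every $Y$ occurring in $\mathcal{C}$
is the Gram matrix of a centered configuration. So universal rigidity says that
\begin{equation}\label{unique}
 y_0\mbox{ is the only } y\in\mathcal{C}\mbox{ with }\mu(y)=b_0 .
\end{equation}

\begin{lem}\label{proper}
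The convex cone $K$ is closed. If $y_k\in\mathcal{C}$ and $\mu(y_k)\to b_0$, then
$y_k\to y_0$. Furthermore, $P$ satisfies (\ref{conic}).
\end{lem}
\begin{proof}
If $y\in\mathcal{C}$ and $\mu(y)=\bz$, then $\mu(y_0+y)=b_0$, so $y=\bz$ by
(\ref{unique}). By compactness there is a $c>0$ with $\|\mu(y)\|\ge c\|y\|$ on
$\mathcal{C}$. Hence sequences in $\mathcal{C}$ with bounded images are bounded.
This shows that $K$ is closed and, with (\ref{unique}), gives the second
statement. If $C$ is symmetric and $\ell(P^TCP)=\bz$, apply (\ref{unique}) to
$(P^T(I+\epsilon C)P,\bz)$ for small $\epsilon>0$. This gives $P^TCP=\bz$, so
$C=\bz$.
\end{proof}

By (\ref{conic}), we can fix a linear map $\psi$ from $\Rm^E$ to the symmetric
$d\times d$ matrices such that
\[ \psi(\ell(P^TCP))=C\quad\mbox{for all symmetric } C. \]
Our slice is the closed convex set $K_0=\{b\in K:\psi(b)=I\}$.

\begin{lem}\label{expose}
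There are points $b_k\in K_0$ with $b_k\to b_0$ and vectors $w^k\in\Rm^E$ such
that
\begin{itemize}
\item $(w^k)^Tb\ge0$ for all $b\in K$, and
\item $b_k$ is the only point $b\in K_0$ with $(w^k)^Tb=0$.
\end{itemize}
\end{lem}
\begin{proof}
We first check that $b_0$ is an extreme point of $K_0$. Let $b_0$ be the midpoint
of two points $\mu(Y_1,s_1)$ and $\mu(Y_2,s_2)$ of $K_0$, with
$(Y_i,s_i)\in\mathcal{C}$. By (\ref{unique}), $s_1+s_2=\bz$ and
$Y_1+Y_2=2P^TP$. The first equation gives $s_1=s_2=\bz$. The second gives
$Y_i=P^TC_iP$ for some symmetric $C_i$, because both matrices are PSD. Applying
$\psi$ yields $C_i=I$, so both points equal $b_0$.

Proposition \ref{stras} now provides points $b_k\to b_0$ and vectors $v^k$ such
that $b_k$ is the only minimizer of $(v^k)^Tb$ over $K_0$. Fix $k$ and put
\[ \gamma(C)=\inf\{(v^k)^Tb:\ b\in K,\ \psi(b)=C\}. \]
This function is convex and positively homogeneous, and $\gamma(I)=(v^k)^Tb_k$ is
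finite. Since $\gamma(C)<+\infty$ for all $C\succeq\bz$, the matrix $I$ is
interior to its domain. Thus $\gamma$ has a subgradient $\Lambda$ at $I$
\cite[Theorems 7.2 and 23.4]{Rock}. Homogeneity gives $\gamma(I)=\Lambda\cdot I$,
and hence $\gamma(C)\ge\Lambda\cdot C$ for all $C$. Define $w^k$ by
\[ (w^k)^Tb=(v^k)^Tb-\Lambda\cdot\psi(b). \]
This is nonnegative on $K$, and on $K_0$ it equals $(v^k)^T(b-b_k)$.
\end{proof}

Let $S_k=S(w^k)$. The first property in Lemma \ref{expose} means that
$S_k\succeq\bz$ and that $w^k$ is nonnegative on cables and nonpositive on
struts. Choose $(Y_k,s_k)\in\mathcal{C}$ with $\mu(Y_k,s_k)=b_k$. Then
$Y_k\to P^TP$ by Lemma \ref{proper}. The two terms of
$S_k\cdot Y_k+(w^k)^Ts_k=0$ are nonnegative, so $Y_kS_k=\bz$. Set
\[ P_k=(PP^T)^{-1}PY_k . \]
Then $P_k\to P$, $P_ke=\bz$ and $P_kS_k=\bz$. So $S_k$ is a PSD stress matrix of
$(G,P_k)$.

\begin{lem}\label{limit}
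For all large $k$, the framework $(G,P_k)$ is super stable.
\end{lem}
\begin{proof}
For large $k$, the points of $P_k$ affinely span $\Rm^d$. The linear maps
$T_k(C)=\psi(\ell(P_k^TCP_k))$ on symmetric matrices converge to the identity.
So for large $k$ they are invertible, and $P_k$ satisfies (\ref{conic}). It
remains to show that $S_k$ has rank $n-d-1$ and is strict. If this fails
infinitely often, we may pass to a subsequence on which one of the following
always occurs.
\begin{enumerate}
\item The rank of $S_k$ is less than $n-d-1$. Then there is a unit vector $z_k$
 with $S_kz_k=\bz$, $e^Tz_k=0$ and $P_kz_k=\bz$. Let $y'_k=(z_kz_k^T,\bz)$.
\item The vector $w^k$ vanishes on some cable or strut. Let $y_k'=(\bz,s'_k)$,
 where $s'_k\in\Sigma$ is the unit vector supported on that edge.
\end{enumerate}
In both cases the $y'_k$ form a bounded sequence in $\mathcal{C}$, and
$(w^k)^T\mu(y'_k)=0$. Fix $\tau>0$, independent of $k$, so small that
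$\tau\|\psi(\mu(y'_k))\|\le1/2$ for all $k$. Then
\[ C_k=T_k^{-1}\big(I-\tau\psi(\mu(y'_k))\big) \]
is positive definite for large $k$, and so
\[ y''_k=(Y''_k,s''_k):=(P_k^TC_kP_k,\bz)+\tau y'_k\in\mathcal{C}. \]
The choice of $C_k$ gives $\psi(\mu(y''_k))=I$, and $P_kS_k=\bz$ gives
$(w^k)^T\mu(y''_k)=0$. Therefore $\mu(y''_k)=b_k$ by Lemma \ref{expose}, and
$y''_k\to(P^TP,\bz)$ by Lemma \ref{proper}.

This is impossible in case 2, where $\|s''_k\|=\tau$. It is also impossible in
case 1, where $z_k^TY''_kz_k=\tau$ while
$z_k^TP^TPz_k=\|(P-P_k)z_k\|^2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (b) is Lemma \ref{limit}. In part (a), (i) clearly implies (ii).

Assume (ii). By Proposition \ref{alt} and Lemma \ref{ray}, $(G,P)$ has a strict
PSD stress matrix of rank $n-d-1$. Suppose that $\ell(P^TU)=\bz$, and choose $t$
as in (ii). The configurations $P+tU$ and $P-tU$ have the same edge lengths, so
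they are congruent. Their squared distances differ by
$4t(p_i-p_j)^T(u_i-u_j)$, which therefore vanishes for all pairs. This proves
(iii).

Assume (iii), with stress matrix $S(w)$. For $P'$ near $P$, the map
$U\mapsto\ell(P'^TU)$ still has maximum rank. So $(G,P')$ is infinitesimally
rigid, and the orthogonal projection $w'$ of $w$ onto $\mathcal{W}(P')$ depends
continuously on $P'$. For $P'$ close enough to $P$, the stress matrix $S(w')$ is
strict and has at least $n-d-1$ positive eigenvalues. Its null space has
dimension at least $d+1$, so it is PSD of rank $n-d-1$. Thus $(G,P')$ is super
stable, and (i) follows from Proposition \ref{suff}.
\end{proof}

General position is an open condition. Hence Theorems \ref{AYthm} and \ref{main}
give the following answer to the question of \cite{ATY}.

\begin{cor}\label{graphs}
Let $G$ be a graph with $n\ge d+2$ vertices. All bar frameworks of $G$ in general
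position in $\Rm^d$ have a PSD stress matrix of rank $n-d-1$ if and only if all
of them are universally rigid. Moreover, for any $G$, a universally rigid
framework in general position is a limit of frameworks in general position that
have such a matrix.
\end{cor}

Lateration frameworks in general position are universally rigid \cite{ZSY}, so
this contains the existence statement of Theorem \ref{ATYthm}. It also applies to
graphs with no clique from which to start a construction. For instance, a
triangle-free graph whose frameworks in general position in $\Rm^1$ are all
universally rigid is given in \cite{DJS}.

Part (a) also yields a short proof of the theorems of \cite{GT} and \cite{OT}.

\begin{cor}\label{gencor}
A generic universally rigid bar or tensegrity framework is super stable.
\end{cor}
\begin{proof}
In the definition of universal rigidity it suffices to let $Q$ range over
$\Rm^{n\times n}$. By the Tarski--Seidenberg theorem, whether $(G,P)$ is
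universally rigid then depends only on the signs of finitely many nonzero integer
polynomials in $P$. At a generic $P$ none of them vanishes, so (i) holds.
\end{proof}

Lemma \ref{ray} also gives a criterion that does not involve infinitesimal
rigidity. For a bar framework, let $\theta(\epsilon)$ be the supremum of $\|QL\|$
over all $Q$ that are equivalent to some $P'\in\Rm^{d\times n}$ with
$\|P'-P\|\le\epsilon$.

\begin{cor}\label{gap}
If a bar framework has a PSD stress matrix of rank $n-d-1$, then
$\theta(\epsilon)=\mathcal{O}(\epsilon)$. Otherwise there is a $c>0$ such that
$\theta(\epsilon)\ge c\sqrt\epsilon$ for all $\epsilon>0$.
\end{cor}
\begin{proof}
If $S$ is such a matrix, then $S\succeq\lambda LL^T$ for some $\lambda>0$, and
\[ \lambda\|QL\|^2\le\tr(QSQ^T)=\tr(P'SP'^T)
   =\tr\big((P'-P)S(P'-P)^T\big)\le\|S\|\epsilon^2. \]
Otherwise apply Lemma \ref{ray} with $t=\epsilon/(1+\|U\|)$. Here $s=\bz$, so
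$WL\ne\bz$.
\end{proof}

\section{Computation and Complexity}

In this section all edges are bars and $n\ge d+2$.

\subsection{A Linear-Time Algorithm for Lateration Graphs}

The algorithm of \cite{ATY} performs dense rank-one updates. We also process the
columns in reverse order, but we fix the diagonal in advance and never form a
dense matrix.

\begin{thm}\label{algo}
Let $G$ be a $(d+1)$-lateration graph with a given ordering, and suppose that the
points $p_i$, $i\in N(k)$, are affinely independent for each $k\ge d+2$. Then the
nonzero entries of a PSD stress matrix of rank $n-d-1$ can be computed in
$\mathcal{O}(nd^3)$ arithmetic operations and comparisons. If $P$ is rational,
all numbers involved have polynomial bit size.
\end{thm}
\begin{proof}
Let $B=\{1,\ldots,d+1\}=N(d+2)$ and $F=\{d+2,\ldots,n\}$. For $k\in F$, let $A_k$
be the invertible submatrix of $A$ with columns in $N(k)$, and let
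$J(k)=\{j\in F:k\in N(j)\}$. Let $c$ be the maximum of $1$ and the numbers
$\|A_k^{-1}a_j\|_\infty$, where $k\in F$ and $j\in J(k)\cup\{k\}$. Put $M=36c^2$.

For $k=n,n-1,\ldots,d+2$, set $S_{kk}=M^{n-k}$ and
\begin{equation}\label{back}
 (S_{ik})_{i\in N(k)}=-A_k^{-1}\Big(S_{kk}a_k+\sum_{j\in J(k)}S_{kj}a_j\Big).
\end{equation}
Set $S_{ik}=0$ for the other $i<k$, and $S_{ki}=S_{ik}$. The entries $S_{kj}$ on
the right of (\ref{back}) were found at earlier steps. Finally, set
$S_{BB}=-A_B^{-1}A_FS_{FB}$, where $A_B$ and $A_F$ consist of the columns of $A$
in $B$ and in $F$.

Equation (\ref{back}) says that column $k$ of $AS$ vanishes. Hence
$S_{BF}=-TS_{FF}$ with $T=A_B^{-1}A_F$, and
\[ S=\begin{bmatrix}-T\\ I\end{bmatrix}S_{FF}
     \begin{bmatrix}-T\\ I\end{bmatrix}^T. \]
Thus $S$ is a stress matrix, and it suffices to show that $S_{FF}\succ\bz$.

We claim that $|S_{ik}|\le2cM^{n-k}$ for $k\in F$ and $i<k$. Indeed, by
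(\ref{back}) and downward induction on $k$,
\[ |S_{ik}|\le c\Big(M^{n-k}+\sum_{j>k}2cM^{n-j}\Big)
   \le cM^{n-k}\Big(1+\frac{2c}{M-1}\Big)\le2cM^{n-k}. \]
So for $i<k$ in $F$ we have $|S_{ik}|/\sqrt{S_{ii}S_{kk}}\le2c(6c)^{-(k-i)}$.
After scaling $S_{FF}$ to unit diagonal, the absolute values of the off-diagonal
entries in any row sum to at most $4c/(6c-1)<1$. Hence $S_{FF}\succ\bz$.

There are fewer than $n$ matrices $A_k$ to invert, at cost $\mathcal{O}(d^3)$
each. Since $\sum_k|J(k)|\le(d+1)n$, there are $\mathcal{O}(nd)$ vectors
$A_k^{-1}a_j$, at cost $\mathcal{O}(d^2)$ each. The remaining work is within the
same bound. If $P$ is rational, we may scale it to be integral. Let $M'$ be the
denominator of $M$. By induction, the entries in (\ref{back}) become integers when
multiplied by $(M')^n\prod_{j\ge k}\det A_j$, and $S_{BB}$ needs one more factor
$\det A_B$. Together with the bound on $|S_{ik}|$, this gives polynomial bit size.
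\end{proof}

\subsection{Recognizing the Graphs of Corollary \ref{graphs}}

It would be desirable to describe all the graphs in Corollary \ref{graphs} by a
construction like lateration. The next theorem shows that, unless
$\mathrm{NP}=\mathrm{coNP}$, no such description can be verifiable in polynomial
time.

\begin{thm}\label{hard}
Fix $d\ge1$. It is NP-hard to distinguish between the following two cases for a
graph $G$.
\begin{itemize}
\item[(A)] Every framework of $G$ in general position in $\Rm^d$ is universally
 rigid, and so has a PSD stress matrix of rank $n-d-1$.
\item[(B)] For all $P$ in some nonempty open subset of $\Rm^{d\times n}$, the
 framework $(G,P)$ has no such matrix.
\end{itemize}
Consequently, it is coNP-hard to decide (A), and also to decide whether all
generic frameworks of $G$ in $\Rm^d$ are universally rigid.
\end{thm}

We pass between dimensions by the standard device of coning \cite{CW}. Let
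$\hat G$ be obtained from $G$ by adding a vertex $0$ adjacent to all others. Given
$P$ and nonzero numbers $\tau_1,\ldots,\tau_n$, define $\hat P$ in $\Rm^{d+1}$ by
$\hat p_0=\bz$ and $\hat p_i=\tau_ia_i$.

\begin{lem}\label{cone}
If $(G,P)$ is universally rigid, then so is $(\hat G,\hat P)$. If
$(\hat G,\hat P)$ has a PSD stress matrix of rank $n-d-1$, then so does $(G,P)$.
\end{lem}
\begin{proof}
Let $\hat Q$ be equivalent to $\hat P$, with $\hat q_0=\bz$, and put
$q_i=\hat q_i/\tau_i$. Then $q_i^Tq_j=a_i^Ta_j$ whenever $i=j$ or $(i,j)\in E$.
So $Q$ is equivalent, and hence congruent, to $P$. It follows that
$q_i^Tq_j=a_i^Ta_j$ for all pairs, and $\hat Q$ is congruent to $\hat P$.

For the second statement, delete row and column $0$ of the stress matrix to get
$S'$. This preserves the rank, since all row and column sums were zero. With
$D=\diag(\tau_1,\ldots,\tau_n)$ we have $ADS'=\bz$, so $DS'D$ is the required
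matrix.
\end{proof}

The reduction below counts ascents and descents along cycles, in the spirit of
hardness proofs for cover graphs \cite{Br} and for coloring graphs that map to an
odd cycle \cite{KO}. Spreading rigidity outward from a stretched cycle is an idea
from \cite{DJS}.

\begin{proof}[Proof of Theorem \ref{hard}]
Let $d=1$ first. We reduce from positive one-in-three satisfiability, which is
NP-complete \cite[Problem LO4]{GJ}. An instance is a list of clauses
$(x_1,x_2,x_3)$, each consisting of three distinct variables. A solution assigns
signs $\sigma_x=\pm1$ to the variables so that each clause has exactly one plus
sign.

Let $\Gamma$ be the graph on $\Zm_5^3$ in which two vertices are adjacent if their
difference is $\pm g_i$ for one of
\[ g_0=(1,1,1),\quad g_1=(1,-1,-1),\quad g_2=(-1,1,-1),\quad g_3=(-1,-1,1). \]
It is connected, and $g_0+g_1+g_2+g_3=\bz$. The four $5$-cycles
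$\{tg_i:t\in\Zm_5\}$ meet only at the origin. Take one copy of $\Gamma$ for each
clause $(x_1,x_2,x_3)$. In that copy, label $tg_0$ by $(0,t)$ and $tg_i$ by
$(x_i,t)$, for $t\ne0$. Identify vertices with equal labels, and identify all the
origins. Call the resulting connected simple graph $H$. Form $G$ by replacing each
vertex of $H$ with two non-adjacent twins and each edge with $K_{2,2}$. We regard
$H$ as a subgraph of $G$.

\emph{If the instance has a solution, then (B) holds.} In each copy of $\Gamma$,
project onto coordinate $i$, where $x_i$ is the variable of that clause with a
plus sign. This sends $(0,t)$ to $t$ and $(x,t)$ to $\sigma_xt$, so the
projections agree on shared vertices. They define a homomorphism $\phi$ from $G$
to the $5$-cycle $\Zm_5$.

Let $p_v=h(\phi(v))$, where $(h(0),\ldots,h(4))=(0,2,4,6,3)$. Let $R$ be the
symmetric $5\times5$ matrix with $R_{aa}=3$, with
$R_{ab}=(7-(h(a)-h(b))^2)/2\in\{3/2,-1\}$ for adjacent $a,b$, and with zeros
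elsewhere. It is diagonally dominant, hence PSD. So the matrix
$Y=(R_{\phi(u)\phi(v)})_{u,v}+\frac12I$ is positive definite, and
$\ell(Y)=\ell(P^TP)$. For $P'$ near $P$, a small change in the edge entries of $Y$
gives $Y'\succ\bz$ with $\ell(Y')=\ell(P'^TP')$. Every stress matrix $S$ of
$(G,P')$ then satisfies $S\cdot Y'=0$, so it cannot be both PSD and nonzero.

\emph{If the instance has no solution, then (A) holds.} Let the points
$p_v\in\Rm$ be distinct. The \emph{balance} of a walk is the number of steps on
which $p$ increases minus the number on which it decreases. A cycle is
\emph{stretched} if all its steps but one go in the same direction.

Suppose that $H$ has no stretched cycle. Then every $5$-cycle has balance $\pm1$.
Every closed walk of length $4$ has balance $0$, since it either retraces itself
or is a $4$-cycle that is not stretched. Consequently, exchanging two consecutive
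steps $g_i,g_j$ of a walk in a copy of $\Gamma$ does not change its balance. Let
$\beta_x=\pm1$ be the balance of the cycle that visits $(x,1),\ldots,(x,4)$ in
this order from the origin, where $x$ is a variable or $0$. For a clause
$(x_1,x_2,x_3)$, traverse its four such cycles in turn. This walk uses each $g_i$
five times, so it can be rearranged into five repetitions of the closed walk
$g_0,g_1,g_2,g_3$. Hence
\[ \beta_0+\beta_{x_1}+\beta_{x_2}+\beta_{x_3}=0. \]
Then $\sigma_x=\beta_0\beta_x$ is a solution, a contradiction.

So $H$ has a stretched cycle. Let $Q$ be equivalent to $P$. By the equality case
of the triangle inequality, $Q$ and $P$ are congruent on the vertices of this
cycle. Let $X$ be a maximal set that contains the cycle and on which they are
congruent. For the same reason, any vertex with two neighbors in $X$ belongs to
$X$. Thus $X$ contains the twin of a vertex of the cycle. Once a pair of twins
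lies in $X$, so do all adjacent pairs. As $H$ is connected, $X$ contains every
vertex, and (A) holds.

For larger $d$, we check that passing from $G$ in $\Rm^d$ to $\hat G$ in
$\Rm^{d+1}$ preserves both cases. After a rigid motion, a framework of $\hat G$ in
general position has the form $\hat P$ with $P$ in general position. So Lemma
\ref{cone} preserves (A). If $P$ ranges over an open set and the $\tau_i$ over all
nonzero numbers, the translates of $\hat P$ fill an open set. So Lemma \ref{cone}
preserves (B).

Finally, all generic frameworks are universally rigid in case (A), while by
Corollary \ref{gencor} some are not in case (B).
\end{proof}

Two questions remain beyond these methods. Our proof of Theorem \ref{main} gives
no exact algorithm for general graphs. We also do not know whether lateration
graphs have the fewest edges among the graphs in Corollary \ref{graphs}; compare
the question of Jord\'an and Nguyen \cite{JN} for $d=1$.

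\section{Strong Localizability of Networks with Anchors}

A \emph{sensor network} has fixed anchors $\bar p_1,\ldots,\bar p_m\in\Rm^d$ and
sensors at positions $P\in\Rm^{d\times n}$. To an edge $\alpha$ we attach the
vector $f_\alpha=(\bz;e_i-e_j)\in\Rm^{d+n}$ if it joins sensors $i$ and $j$, and
$f_\alpha=(-\bar p_k;e_j)$ if it joins anchor $k$ to sensor $j$. Let $\mathcal{Z}$
be the set of PSD matrices of order $d+n$ with leading $d\times d$ block $I$. Put
$\nu(Z)=(f_\alpha^TZf_\alpha)_\alpha$ and $Z(P)=[I\ P]^T[I\ P]$.

Following So and Ye \cite{SY}, the network is \emph{uniquely localizable} at $P$
if $Z(P)$ is the only $Z\in\mathcal{Z}$ with $\nu(Z)=\nu(Z(P))$. It is
\emph{strongly localizable} at $P$ if some matrix
\[ S=\diag(V,\bz)+\sum_\alpha w_\alpha f_\alpha f_\alpha^T, \]
with $V$ symmetric of order $d$, is PSD of rank $n$ and satisfies $Z(P)S=\bz$. In
\cite{ATY} this is proved for lateration networks in general position with
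$m\ge d+1$. The next theorem makes no assumption on the graph or the anchors.

\begin{thm}\label{anchors}
\begin{itemize}
\item[(a)] A network that is uniquely localizable at all sensor positions near $P$
 is strongly localizable at $P$.
\item[(b)] If a network is uniquely localizable at $P$, then $P$ is a limit of
 sensor positions at which it is strongly localizable.
\end{itemize}
\end{thm}
\begin{proof}
Let $g_\alpha$ consist of the last $n$ entries of $f_\alpha$. Put
$h_\alpha=[I\ P]f_\alpha$ and $\Psi(w)=\sum w_\alpha g_\alpha g_\alpha^T$. Say that
$w$ is in equilibrium at $P$ if $\sum w_\alpha h_\alpha g_\alpha^T=\bz$. In that
case the upper right block of $S$ is $-P\Psi(w)$, so for a suitable $V$ we have
$S=[-P;I]\,\Psi(w)\,[-P;I]^T$. Thus an equilibrium $w$ with $\Psi(w)\succ\bz$
proves strong localizability.

(a) Suppose that there is no such $w$. Separating as in Proposition \ref{alt}, we
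find $W\ne\bz$ and $U$ with $\|Wg_\alpha\|^2=h_\alpha^TUg_\alpha$ for all $\alpha$.
For $t>0$, let
\[ Z_t=Z(P-tU)+\diag(\bz,4tW^TW)\in\mathcal{Z}. \]
Then $\nu(Z_t)=\nu(Z(P+tU))$, and $Z_t$ has rank greater than $d$. So the network
is not uniquely localizable at $P+tU$, a contradiction for small $t$.

(b) No nonzero $D\succeq\bz$ with zero leading block has $\nu(D)=\bz$, since
$Z(P)+D$ would be a second solution. Hence sequences in $\mathcal{Z}$ with bounded
images are bounded. As in Lemma \ref{proper}, $\nu(\mathcal{Z})$ is closed, and
$\nu(Z_k)\to\nu(Z(P))$ implies $Z_k\to Z(P)$.

The matrix $Z(P)$ is an extreme point of $\mathcal{Z}$, because no other element of
$\mathcal{Z}$ has its range inside that of $Z(P)$. By uniqueness, $\nu(Z(P))$ is an
extreme point of $\nu(\mathcal{Z})$. Proposition \ref{stras} gives $Z_k\to Z(P)$
and vectors $w^k$ such that $\nu(Z_k)$ is the only minimizer of $(w^k)^Tb$ over
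$b\in\nu(\mathcal{Z})$. For $z\ne\bz$, adding $\diag(\bz,zz^T)$ to $Z_k$ changes its
image, so $z^T\Psi(w^k)z>0$.

Let $P_k$ be the upper right block of $Z_k$, so that $P_k\to P$. We have
$Z_k=Z(P_k)+\diag(\bz,Y)$ for some $Y\succeq\bz$, so $Z(P_k)$ is also a minimizer.
Thus $P_k$ minimizes $\sum w^k_\alpha\|[I\ X]f_\alpha\|^2$ over
$X\in\Rm^{d\times n}$. Setting the gradient to zero shows that $w^k$ is in
equilibrium at $P_k$.
\end{proof}

\section{Examples}

\noindent{\bf Example 1} In Corollary \ref{graphs}, it is not enough that all
\emph{generic} frameworks of $G$ be universally rigid, even when the given
framework is universally rigid and in general position. Let $d=1$, and let $G$
consist of two copies of $K_4$ joined by a perfect matching. This graph appears in
\cite{DJS}, and its three-rung analogue is studied in \cite{Ladders}. Let $x_i$ and
$y_i$ be the positions of the ends of the $i$th matching edge.

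An equivalent configuration places the two cliques on lines, by maps
$x\mapsto c+xv$ and $y\mapsto yv'$ with $\|v\|=\|v'\|=1$. The function
\begin{align*}
 F(x,y)&=\|c+xv-yv'\|^2-(x-y)^2\\
       &=\|c\|^2+2(c^Tv)x-2(c^Tv')y+2(1-v^Tv')xy
\end{align*}
vanishes at the four points $(x_i,y_i)$. For generic positions the vectors
$(1,x_i,y_i,x_iy_i)$ are independent, so $F\equiv0$ and the framework is
universally rigid.

Now take
\[ x_i=\frac1{2i},\qquad y_i=\frac1{2i-1}=\frac{x_i}{1-x_i},\qquad i=1,\ldots,4. \]
These eight points are distinct. The polynomial $(1-x)F(x,x/(1-x))$ has degree at
most $2$ and four roots, so it is zero. Its value at $x=0$ gives $c=\bz$, and then
$v=v'$. So this framework is universally rigid too.

Let $W$ and $U$ be the row vectors with entries $x_i$ and $x_i-1$, respectively, on
the first clique and $0$ on the second. Since $(x_i-y_i)(x_i-1)=x_i^2$, we have
$\ell(W^TW)=\ell(P^TU)$. Thus $WSW^T=0$ for every stress matrix $S$. As $W$ is not in
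the row space of $A$, a PSD stress matrix has rank at most $5$, whereas $n-d-1=6$.

The same happens in every dimension, by Lemma \ref{cone}. A generic framework of
$\hat G$ is a translate of some $\hat P$ with $P$ generic. If $P$ is in general
position, then so is $\hat P$ for almost all $\tau_1,\ldots,\tau_n$.

\vskip 0.2in
\noindent{\bf Example 2} Take a triangle $1,2,3$ in $\Rm^2$, and add a vertex $4$ at
the midpoint of $p_1$ and $p_2$, joined to $1$ and $2$. With $z=(1,1,0,-2)^T$, the
matrix $zz^T$ is a PSD stress matrix of rank $n-d-1=1$, and the framework is super
stable. Once $p_4$ leaves the line through $p_1$ and $p_2$, it can be reflected in
that line. So infinitesimal rigidity cannot be dropped from (iii) in Theorem
\ref{main}, and the frameworks $(G,P_k)$ in part (b) cannot always be chosen generic.

\end{document}
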